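\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\Nil}{Nil}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\dbl}{[\![}
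\newcommand{\dbr}{]\!]}
\newcommand{\ulM}{\underline{M}}

\begin{document}

\title{A Direct Proof of the Equivalence between\\ Local Shtukas and Divisible Local Anderson Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartl and Singh proved that effective local shtukas are anti-equivalent to $z$-divisible local Anderson modules over every base on which $\zeta$ is locally nilpotent. We give a short, self-contained proof of all parts of their theorem. It uses neither Abrashkin's classification of strict $\BF_q$-module schemes nor cotangent complexes. Instead, divisibility by $z$ forces the Verschiebung to vanish and the $\BF_q$-eigenspaces of additive functions to have equal ranks. As a by-product, Faltings's strictness condition in the definition of a divisible local Anderson module can be replaced by the condition that $\BF_q$ acts by scalars on the co-Lie module.
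\end{abstract}

\tableofcontents

\section{Introduction}

Dieudonn\'e theory translates $p$-divisible groups, and with them the $p$-power torsion of abelian varieties, into semi-linear algebra. Over function fields one wants the same for the torsion of Drinfeld modules and of Anderson's abelian $t$-modules. There the ring $\BZ_p$ becomes $\BF_q\dbl z\dbr$, and the base is an $\BF_q\dbl z\dbr$-scheme $S$ on which the image $\zeta$ of $z$ is locally nilpotent. The semi-linear objects are \emph{effective local shtukas}. Such an object is a locally free $\CO_S\dbl z\dbr$-module $M$ of finite rank with a map $F_M\colon\sigma_q^*M\to M$ from its Frobenius pull-back, which becomes bijective when $z-\zeta$ is inverted. Hartl and Singh \cite[Definition~7.1]{HS} defined the matching group objects.

\medskip\noindent
{\bfseries Definition~\ref{DefZDiv}.}
An \emph{fppf}-sheaf $G$ of $\BF_q\dbl z\dbr$-modules over $S$ is a \emph{$z$-divisible local Anderson module} if
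\begin{enumerate}
\item $G$ is the union of the kernels $G[z^n]$,
\item multiplication by $z$ is an epimorphism of $G$,
\item each $G[z^n]$ is a finite locally free $\BF_q$-module scheme which is strict in Faltings's sense,
\item locally on $S$ some power of $z-\zeta$ kills $\omega_G:=\varprojlim\omega_{G[z^n]}$.
\end{enumerate}

One passes between the two sides by Drinfeld's functor $\Dr_q$ \cite[\S\,2]{Drinfeld} and by the functor $\ulM_q$ of $\BF_q$-linear homomorphisms to $\BG_a$, both applied at each finite level. We give a new proof of the main result \cite[Theorem~8.3]{HS} of Hartl and Singh. Its principal assertions are the following.

\medskip\noindent
{\bfseries Theorem~\ref{ThmMain}.}
{\itshape
\begin{enumerate}
\item $\Dr_q$ is an anti-equivalence from effective local shtukas over $S$ to $z$-divisible local Anderson modules over $S$, with quasi-inverse $\ulM_q$.
\item $\Dr_q$ and $\ulM_q$ are exact and $\BF_q\dbl z\dbr$-linear, and they match \'etale with ind-\'etale objects.
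\item $F_M$ is topologically nilpotent exactly when $\Dr_q(M,F_M)$ is a formal $\BF_q\dbl z\dbr$-module.
\end{enumerate}
}
\noindent
The remaining parts (d)--(f), on heights, co-Lie modules and boundedness, are proved as well.

Formal modules had been treated earlier by Anderson \cite[\S\,3.4]{Anderson} and, when $z=\zeta$ on $\omega_G$, by Genestier \cite{Genestier} and others. A first general formulation appeared in \cite{HartlAbSh}, and strictness was introduced in \cite{HS} to correct it. The proof in \cite{HS} is the only one we know in full generality, and it is the one invoked in recent work such as \cite[\S\,5]{ChengHowe}. It starts from Abrashkin's classification \cite[Theorem~2]{Abrashkin} of all finite strict $\BF_q$-module schemes, which builds on Faltings's deformations and their co-Lie complexes \cite{Faltings}. Taguchi \cite[\S\,1]{Taguchi} and Poguntke \cite{Poguntke} describe the essential image of Drinfeld's functor by other conditions, but the link to strictness still comes from \cite{Abrashkin}. Part (c) is obtained in \cite[\S\S\,9--10]{HS} from a $z^d$-Verschiebung, truncated modules and Messing's lifting theory \cite{Messing}.

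We do not classify finite strict modules. The groups $G[z^n]$ are easier to handle than general ones, because their co-Lie modules stay bounded as $n$ grows. The proof rests on three observations.
\begin{itemize}
\item A fixed power of $z$ kills the kernel of the Frobenius $F$. Since $FV=p=0$, it also kills the Verschiebung $V$. As $G$ is divisible, $V=0$ (Proposition~\ref{PropV}).
\item The ranks of the $\BF_q$-eigenspaces of $\Hom(G[z^n],\BG_a)$ are linear in $n$ and differ by a bounded amount. So they are equal, and this identifies $G[z^n]$ with $\Dr_q(\ulM_q(G[z^n]))$ (Proposition~\ref{PropLevels}).
\item On nilpotent points the equations of $\Dr_q(M,F_M)$ are solved by a geometric series. This yields coordinates on the formal group and proves (c) (Proposition~\ref{PropFormal}).
\end{itemize}
From strictness we use only that $\BF_q$ acts on $\omega_{G[z^n]}$ by scalars. It follows that this weaker condition implies strictness in the presence of the other axioms (Corollary~\ref{CorStrict}). We have not found that statement in the literature.

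Sections~\ref{SectShtukas} and~\ref{SectReview} contain known material on Drinfeld's functor and on group schemes with zero Verschiebung, with complete proofs. The first two observations are carried out in Section~\ref{SectDiv}, the theorem is deduced in Section~\ref{SectEquiv}, and Section~\ref{SectFormal} treats formal Lie groups. Beyond basic commutative algebra and sheaf theory, the proofs quote only Cartier duality and the two formal properties of the Verschiebung stated in Section~\ref{SectReview}.

\subsection*{Notation}

Let $q=p^e$ with $p$ prime, and let $S$ be an $\BF_q\dbl\zeta\dbr$-scheme on which $\zeta$ is locally nilpotent. We write $\sigma_q^*$ for pull-back along the $q$-th power map of $\CO_S$, extended to $\CO_S\dbl z\dbr$ by fixing $z$. The notation $\sigma_p^*$ is analogous.

Our functors and the maps comparing them commute with restriction to open subsets, and all assertions about them can be checked locally. We therefore work over $S=\Spec R$ with $\zeta$ nilpotent, and shrink $S$ when convenient. For every large power $N$ of $p$ we then have $(z-\zeta)^N=z^N$. So inverting $z-\zeta$ is the same as inverting $z$, and an $R[z]$-module is killed by a power of $z-\zeta$ if and only if it is killed by a power of $z$.

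A \emph{finite group scheme} is always commutative and finite locally free. A \emph{finite $\BF_q$-module scheme} is one with an action $a\mapsto[a]$ of the ring $\BF_q$. If $H=\Spec A$ has augmentation ideal $I_H$, its \emph{co-Lie module} is $\omega_H=I_H/I_H^2$. We say that \emph{$\BF_q$ acts by scalars} on an $R$-module if each $a$ acts through its image in $R$. An element $x\in A$ is \emph{primitive} if the comultiplication satisfies $\Delta(x)=x\otimes1+1\otimes x$. Exactness of sequences of groups refers to sheaves on the big \emph{fppf}-site. In a short exact sequence $0\to H'\to H\to H''\to0$ of finite group schemes the orders multiply, because $H\to H''$ is an $H'$-torsor.

\section{Shtukas and Drinfeld's functor}\label{SectShtukas}

\begin{Definition}
A \emph{finite $\BF_q$-shtuka} $\ulM=(M,F_M)$ is a finite locally free $\CO_S$-module $M$ with a linear map $F_M\colon\sigma_q^*M\to M$. An \emph{effective local shtuka of rank $r$} is a locally free $\CO_S\dbl z\dbr$-module $M$ of rank $r$ with a linear map $F_M\colon\sigma_q^*M\to M$ which is bijective after inverting $z-\zeta$. In both cases we put $\phi(m):=F_M(\sigma_q^*m)$. Morphisms are linear maps commuting with $\phi$, and exactness refers to the underlying modules.

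An effective local shtuka is \emph{\'etale} if $F_M$ is bijective. It is \emph{bounded by $(d,0,\ldots,0)$} if in local bases $\det F_M$ is a unit times $(z-\zeta)^d$. The map $F_M$ is \emph{topologically nilpotent} if locally $\phi^k(M)\subset zM$ for some $k$.
\end{Definition}

The next lemma is the effective case of \cite[Lemma~2.3]{HS}. We prove it by the lattice argument familiar from affine Grassmannians; compare \cite[\S\,1.1]{Zhu}.

\begin{Lemma}\label{LemCoker}
Let $\ulM$ be an effective local shtuka with $M$ free over $R\dbl z\dbr$. Then $F_M$ is injective, and $Q:=\coker F_M$ is a finite projective $R$-module killed by a power of $z$.
\end{Lemma}

\begin{proof}
The map $F_M[\frac1z]$ is bijective and $z$ is a non-zero-divisor. So $F_M$ is injective and $z^NM\subset F_M(\sigma_q^*M)$ for some $N$. In particular $Q$ is finitely generated over $R$. It is the kernel of the surjection
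\[
(\sigma_q^*M)[\tfrac1z]\big/\sigma_q^*M\;\cong\;M[\tfrac1z]\big/F_M(\sigma_q^*M)\;\longrightarrow\;M[\tfrac1z]\big/M
\]
between free $R$-modules, and hence it is projective.
\end{proof}

The rank of $Q$ is called the \emph{dimension} of $\ulM$.

For a finite $\BF_q$-shtuka $\ulM$, Drinfeld's $\BF_q$-module scheme is given on $R$-algebras $T$ by
\[
\Dr_q(\ulM)(T)\;=\;\{\,h\in\Hom_R(M,T)\colon h(\phi(m))=h(m)^q\text{ for all }m\in M\,\}.
\]
It is the spectrum of $A(\ulM):=(\Sym_RM)/I$, where $I$ is generated by the elements $m^q-\phi(m)$. For a finite $\BF_q$-module scheme $H=\Spec A$ we put
\[
M_q(H)\;:=\;\{\,x\in A\text{ primitive}\colon [a]^*x=ax\text{ for all }a\in\BF_q\,\},\qquad\phi(x):=x^q.
\]
This commutes with localization on $R$. If $M_q(H)$ is finite locally free, it defines a finite $\BF_q$-shtuka $\ulM_q(H)$, and evaluation gives a natural homomorphism $H\to\Dr_q(\ulM_q(H))$. These definitions and the next lemma, which goes back to \cite[Proposition~2.1]{Drinfeld}, also apply with $p$ in place of $q$.

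\begin{Lemma}\label{LemDr}
Let $\ulM$ be a finite $\BF_q$-shtuka of rank $r$.
\begin{enumerate}
\item If $X_1,\ldots,X_r$ is a basis of $M$, the elements $f_j=X_j^q-\phi(X_j)$ form a regular sequence generating $I$, and the monomials $X^\beta$ with $0\le\beta_j<q$ form a basis of $A(\ulM)$. In particular $\Dr_q(\ulM)$ is finite of order $q^r$.
\item There is a natural isomorphism $\omega_{\Dr_q(\ulM)}\cong\coker F_M$.
\item The natural map $M\to M_q(\Dr_q(\ulM))$ is bijective.
\item $\Dr_q$ preserves short exact sequences.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The $f_j$ generate $I$ because $m\mapsto m^q-\phi(m)$ is semi-linear. The product $f^\alpha X^\beta$ equals $X^{q\alpha+\beta}$ plus terms of lower degree. So these products, for arbitrary $\alpha$ and $0\le\beta_j<q$, form an $R$-basis of $R[X]$. Thus $R[f]$ is a polynomial ring over which $R[X]$ is free on the $X^\beta$. Both claims follow.

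\smallskip\noindent
(b) The co-Lie module is the quotient of $M$ by the linear terms $-\phi(m)$ of the generators of $I$.

\smallskip\noindent
(c) By (a), an element of $A(\ulM)$ is represented by a unique polynomial $g$ of degree $<q$ in each variable. The polynomials $g(X+Y)-g(X)-g(Y)$ and $g(aX)-ag(X)$ obey the same degree bound. So $g$ lies in $M_q(\Dr_q(\ulM))$ if and only if they vanish as polynomials. The first vanishes if and only if $g$ is a linear combination of the $X_j^{p^i}$ with $0\le i<e$. The second then excludes $i>0$, since $a^{p^i}-a$ is a unit for suitable $a\in\BF_q$.

\smallskip\noindent
(d) Let $0\to\ulM''\to\ulM\to\ulM'\to0$ be exact. On points one sees that $\Dr_q(\ulM')$ is the kernel of $\Dr_q(\ulM)\to\Dr_q(\ulM'')$. Locally, extend a basis of $M''$ to one of $M$. By (a), $A(\ulM)$ is free over $A(\ulM'')$ on the monomials with exponents $<q$ in the added basis elements. Hence $\Dr_q(\ulM)\to\Dr_q(\ulM'')$ is an \emph{fppf}-covering.
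\end{proof}

We recall strictness from \cite{Faltings,Abrashkin} in the form of \cite[Definitions~3.2, 4.3 and 4.8]{HS}. It enters our proof only through Lemma~\ref{LemStrict}.

\begin{Definition}
A \emph{deformation} of a finite $\BF_q$-module scheme $H=\Spec A$ is a surjection $A^\flat\to A$ of augmented $R$-algebras which locally has the form $R[X]/II_0\to R[X]/I$. Here $I_0=(X_1,\ldots,X_n)$, and $I\subset I_0$ is generated by a regular sequence of length $n$. Morphisms are compatible pairs of maps of augmented algebras, and products are formed by joining the variables and the relations. One calls $H$ \emph{strict} if its structure of $\BF_q$-module object lifts to some deformation in such a way that $\BF_q$ acts by scalars on $I/II_0$ and on $I_0/I_0^2$.
\end{Definition}

\begin{Lemma}\label{LemStrict}
\begin{enumerate}
\item If $H$ is strict, then $\BF_q$ acts by scalars on $\omega_H$.
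\item For every finite $\BF_q$-shtuka $\ulM$, the $\BF_q$-module scheme $\Dr_q(\ulM)$ is strict.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The module $\omega_H$ is a quotient of $I_0/I_0^2$.

\smallskip\noindent
(b) Let $B=\Sym_RM$ and $I_0=MB$. By Lemma~\ref{LemDr}(a), $B/II_0\to B/I$ is a deformation. The vector group $\Spec B$ is an $\BF_q$-module object. The generators $m$ of $I_0$ and $m^q-\phi(m)$ of $I$ are primitive, and $[a]^*$ multiplies them by $a$. So $\Delta$ and the $[a]^*$, together with the identities among them, descend to the deformation. The same elements span $I_0/I_0^2$ and $I/II_0$ over $R$, so $\BF_q$ acts there by scalars.
\end{proof}

\section{Review of group schemes with zero Verschiebung}\label{SectReview}

Let $H=\Spec A$ be a finite group scheme. Its Cartier dual is $\Spec D$, where $D=\Hom_R(A,R)$ has the multiplication dual to $\Delta$ and the augmentation ideal $J=\{t\in D\colon t(1)=0\}$. The relative Frobenius $F_H\colon H\to\sigma_p^*H$ has kernel $\Spec A/I_H^{[p]}$, where $I_H^{[p]}$ is generated by the $p$-th powers of the elements of $I_H$. We need two properties of the Verschiebung $V_H\colon\sigma_p^*H\to H$; see \cite[VII$_{\rm A}$, \S\,4.3]{SGA3}.
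\begin{itemize}
\item[(V1)] $V_H$ is functorial in $H$, and $F_H\circ V_H=p\cdot\id_{\sigma_p^*H}$.
\item[(V2)] $V_H$ is Cartier dual to the Frobenius of $\Spec D$. So $V_H=0$ means that $t^p=0$ for all $t\in J$.
\end{itemize}

If $p$ kills $H$, then $M_p(H)$ is the module of all primitive elements of $A$. The following result is classical; see \cite[VII$_{\rm A}$, \S\,7.4]{SGA3}, \cite[\S\,2]{deJong} and \cite[\S\,3]{Poguntke}. Our proof is a variant of the usual one, in which a single pairing computation replaces the structure theory over fields.

\begin{Proposition}\label{PropAdditive}
Let $H$ be a finite $\BF_p$-module scheme with $V_H=0$.
\begin{enumerate}
\item $M_p(H)$ is finite locally free and commutes with base change, and $H\to\Dr_p(\ulM_p(H))$ is an isomorphism.
\item $M_p$ preserves short exact sequences of such group schemes.
\end{enumerate}
\end{Proposition}

\begin{proof}
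(a) An element of $A=\Hom_R(D,R)$ is primitive if and only if it is a derivation $D\to D/J=R$. Therefore
\begin{equation}\label{EqDual}
M_p(H)\;=\;\Hom_R(J/J^2,R).
\end{equation}
Suppose that $t_1,\ldots,t_s\in J$ and $x_1,\ldots,x_s\in M_p(H)$ satisfy $t_i(x_j)=\delta_{ij}$. We claim that
\begin{equation}\label{EqPairing}
\text{the matrix }\bigl(t^\alpha(x^\beta)\bigr)_{\alpha,\beta\in\{0,\ldots,p-1\}^s}\text{ is invertible.}
\end{equation}
To compute $t^\alpha(x^\beta)$, one comultiplies $x^\beta$ into $A^{\otimes|\alpha|}$ and applies one factor of $t^\alpha$ in each slot. As the $x_j$ are primitive, the comultiplication is the sum over all ways of distributing the $|\beta|$ factors of $x^\beta$ among the $|\alpha|$ slots. A term with an empty slot contributes nothing, because $t_i(1)=0$. So the entry is $0$ if $|\alpha|>|\beta|$, and it is $\alpha!\,\delta_{\alpha\beta}$ if $|\alpha|=|\beta|$. Since $\alpha!=\prod\alpha_i!$ is prime to $p$, the claim follows.

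Fix a point of $S$ with residue field $k$. After shrinking $S$ around it, choose $t_1,\ldots,t_s\in J$ which generate $J/J^2$ and give a basis of $(J/J^2)\otimes_Rk$. By (V2) the finitely generated ideal $J$ is nilpotent, so the $t_i$ generate the algebra $D$. As $t_i^p=0$, the $p^s$ monomials $t^\alpha$ with $\alpha_i<p$ span $D$.

Over $k$, elements $x_j$ dual to the $t_i$ exist by \eqref{EqDual} for $H_k$. So by \eqref{EqPairing} the $t^\alpha$ are linearly independent in $D\otimes_Rk$. After shrinking $S$ again, $D$ therefore has rank $p^s$, and the $t^\alpha$ are a basis. This means that
\[
D\;=\;R[t_1,\ldots,t_s]/(t_1^p,\ldots,t_s^p).
\]
Hence $J/J^2$ is free on the $t_i$. By \eqref{EqDual}, $M_p(H)$ is free on the dual basis $x_1,\ldots,x_s$ and commutes with base change. Now \eqref{EqPairing} applies over $R$ and shows that the $x^\beta$ are a basis of $A$. By Lemma~\ref{LemDr}(a), the map $A(\ulM_p(H))\to A$ sends a basis to a basis.

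\smallskip\noindent
(b) Let $0\to H'\to H\to H''\to0$ be exact. Since $M_p=\Hom(\,.\,,\BG_a)$, the sequence $0\to M_p(H'')\to M_p(H)\to M_p(H')$ is exact. By (a) it stays exact over every residue field. The orders multiply, so the ranks add by (a) and Lemma~\ref{LemDr}(a). Thus the last map is surjective over every residue field, and hence surjective by Nakayama's lemma.
\end{proof}

\section{The torsion of divisible local Anderson modules}\label{SectDiv}

\begin{Definition}\label{DefZDiv}
Let $G$ be an \emph{fppf}-sheaf of $\BF_q\dbl z\dbr$-modules over $S$, and write $G_n:=G[z^n]$ for the kernel of $z^n$. Then $G$ is a \emph{$z$-divisible local Anderson module} if
\begin{enumerate}
\item $G=\varinjlim G_n$,
\item $z\colon G\to G$ is an epimorphism,
\item each $G_n$ is a strict finite $\BF_q$-module scheme,
\item locally on $S$ some power of $z-\zeta$ kills $\omega_G:=\varprojlim\omega_{G_n}$.
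\end{enumerate}
Morphisms are $\BF_q\dbl z\dbr$-linear maps of sheaves. One says that $G$ has \emph{height} $r$ if $G_n$ has order $q^{nr}$ for all $n$, that it has \emph{dimension} $d$ if $\omega_G$ is locally free of rank $d$, and that it is \emph{ind-\'etale} if $\omega_G=0$.
\end{Definition}

By Lemma~\ref{LemStrict}(a), axiom (c) implies
\begin{itemize}
\item[(c$'$)] each $G_n$ is a finite $\BF_q$-module scheme, and $\BF_q$ acts by scalars on $\omega_{G_n}$.
\end{itemize}
\emph{Up to and including Proposition~\ref{PropLevels} we assume only that $G$ satisfies} (a), (b), (c$'$) \emph{and} (d). Axiom (b) gives exact sequences
\begin{equation}\label{EqLevels}
0\longrightarrow G_n\longrightarrow G_{n+m}\xrightarrow{\;z^n\;}G_m\longrightarrow0.
\end{equation}

\begin{Lemma}\label{LemBound}
Locally on $S$ there are integers $N,c\ge1$ such that every $\omega_{G_n}$ is killed by $z^N$ and generated over $R$ by $c$ elements.
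\end{Lemma}

\begin{proof}
For $m\ge n$ the ideal of $G_n$ in $G_m$ is generated by $(z^n)^*I_{G_m}$. So $\omega_{G_n}=\omega_{G_m}/z^n\omega_{G_m}$. In particular $\omega_G$ surjects onto every $\omega_{G_n}$, and by (d) one power $z^N$ kills them all. It follows that $\omega_{G_m}=\omega_{G_N}$ for $m\ge N$. So every $\omega_{G_n}$ is a quotient of the finitely generated module $\omega_{G_N}$.
\end{proof}

For $\zeta=0$, Hartl and Singh deduce from their theorem that a power of $z$ kills the kernel of Frobenius \cite[Corollary~9.4]{HS}. We reverse the order and prove this first. The estimate is the usual one for formal groups; compare \cite[Lemma~10.10]{HS}.

\begin{Proposition}\label{PropV}
The Verschiebung of every $G_n$ is zero.
\end{Proposition}

\begin{proof}
Take $N$ and $c$ from Lemma~\ref{LemBound}, choose $k$ with $2^k\ge cp$, and put $m=kN$. Let $n$ be arbitrary and $I=I_{G_n}$. The ideal $I/I^{[p]}$ is nilpotent, and modulo its square it is $\omega_{G_n}$. So it is generated by $c$ elements. Their $p$-th powers vanish, whence $I^{cp}\subset I^{[p]}$. On the other hand $(z^N)^*I\subset I^2$, because $z^N$ kills $\omega_{G_n}$. Iterating $k$ times we get
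\[
(z^m)^*I\;\subset\;I^{2^k}\;\subset\;I^{[p]}.
\]
Thus $z^m$ kills $\ker F_{G_n}$, with $m$ independent of $n$. By (V1) we have $F_{G_n}\circ V_{G_n}=p=0$, and so $z^m\circ V_{G_n}=0$ for all $n$.

Let $j\colon G_{n+m}\to G_n$ be the epimorphism given by $z^m$. By functoriality
\[
V_{G_n}\circ\sigma_p^*j\;=\;j\circ V_{G_{n+m}}\;=\;0.
\]
Since $\sigma_p^*j$ is again an epimorphism, $V_{G_n}=0$.
\end{proof}

Next we split the primitive elements into eigenspaces, as in \cite[\S\,2.3]{Abrashkin} and \cite{Poguntke}. Let $H$ be a finite $\BF_q$-module scheme with $V_H=0$. Then $M_p(H)$ is a module over $\BF_q\otimes_{\BF_p}R=\prod_{i\in\BZ/e\BZ}R$, and therefore
\[
M_p(H)\;=\;\bigoplus_{i\in\BZ/e\BZ}P_i(H),\qquad P_i(H):=\{\,x\in M_p(H)\colon[a]^*x=a^{p^i}x\text{ for all }a\in\BF_q\,\}.
\]
By Proposition~\ref{PropAdditive}, each $P_i$ is an exact functor from such $H$ to finite locally free $R$-modules. In particular this holds for $P_0=M_q$.

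\begin{Proposition}\label{PropLevels}
The module $M_q(G_n)$ is locally free of rank $nr$, where $r=\rk M_q(G_1)$, and $G_n\to\Dr_q(\ulM_q(G_n))$ is an isomorphism.
\end{Proposition}

\begin{proof}
By Proposition~\ref{PropV} the preceding discussion applies to the $G_n$. We may assume that the ranks $r_i:=\rk P_i(G_1)$ are constant. Then $\rk P_i(G_n)=nr_i$ by \eqref{EqLevels}. Raising to the $p$-th power defines linear maps
\[
F_i\colon\sigma_p^*P_{i-1}(G_n)\longrightarrow P_i(G_n).
\]
By Proposition~\ref{PropAdditive}(a) and Lemma~\ref{LemDr}(b) we have $\omega_{G_n}=\bigoplus_i\coker F_i$, and $a\in\BF_q$ acts on the $i$-th summand as $a^{p^i}$. By (c$'$) it also acts as $a$. Hence $F_i$ is surjective for $i\ne0$, while $\coker F_0$ is generated by $c$ elements by Lemma~\ref{LemBound}. This gives
\[
nr_0\;\ge\;nr_1\;\ge\;\cdots\;\ge\;nr_{e-1}\;\ge\;nr_0-c\qquad\text{for all }n.
\]
So all $r_i$ equal $r$, and $G_n$ has order $p^{enr}=q^{nr}$.

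The coordinate ring of $G_n$ is generated by $M_p(G_n)$, by Proposition~\ref{PropAdditive}(a). As $F_1,\ldots,F_{e-1}$ are surjective, it is already generated by $M_q(G_n)$. So it is a quotient of $A(\ulM_q(G_n))$. Both rings are locally free of rank $q^{nr}$, and hence they are equal.
\end{proof}

Together with Lemma~\ref{LemStrict} this yields

\begin{Corollary}\label{CorStrict}
Replacing \textup{(c)} by \textup{(c$'$)} does not change Definition~\ref{DefZDiv}. \qed
\end{Corollary}

\begin{Remark}
There is no such statement for a single finite group scheme. The action on the co-Lie module is scalar for $\mu_p$ with $q=p$ and for $\alpha_p$ with $q\ne p$, but neither is strict \cite[Example~4.10]{HS}. Proposition~\ref{PropV} rules out the first phenomenon and Proposition~\ref{PropLevels} the second.

For $q=p$ the scalar condition in (c$'$) is automatic. For $q\ne p$ it cannot be dropped. Indeed, over a field with $\zeta=0$, let $z$ act on $\varinjlim\alpha_{q^n}$ by $x\mapsto x^q$ and let $a\in\BF_q$ act by $x\mapsto a^px$. All other conditions hold, but $a$ acts on the co-Lie module as $a^p$.
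\end{Remark}

\section{The anti-equivalence}\label{SectEquiv}

For an effective local shtuka $\ulM$ and a $z$-divisible local Anderson module $G$ one puts
\[
\Dr_q(\ulM)\;:=\;\varinjlim_n\Dr_q(\ulM/z^n\ulM)\qquad\text{and}\qquad\ulM_q(G)\;:=\;\varprojlim_n\ulM_q(G_n).
\]
On both limits $z$ acts by functoriality.

\begin{Lemma}\label{LemToGroups}
The sheaf $G=\Dr_q(\ulM)$ is a $z$-divisible local Anderson module with $G_n=\Dr_q(\ulM/z^n\ulM)$. There is a natural $\CO_S\dbl z\dbr$-linear isomorphism $\omega_G\cong\coker F_M$.
\end{Lemma}

\begin{proof}
We may assume that $M$ is free. Since affine schemes are quasi-compact, for every $R$-algebra $T$ we have
\begin{equation}\label{EqPoints}
G(T)\;=\;\{\,h\in\Hom_R(M,T)\colon h(z^nM)=0\text{ for some }n,\ \ h(\phi(m))=h(m)^q\text{ for all }m\,\},
\end{equation}
with $(zh)(m)=h(zm)$. So $G_n=\Dr_q(\ulM/z^n\ulM)$. This gives axiom (a), and axiom (c) follows from Lemmas~\ref{LemDr}(a) and~\ref{LemStrict}(b). Lemma~\ref{LemDr}(d), applied to
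\[
0\longrightarrow\ulM/z^n\ulM\xrightarrow{\;z\;}\ulM/z^{n+1}\ulM\longrightarrow\ulM/z\ulM\longrightarrow0,
\]
shows that $z\colon G_{n+1}\to G_n$ is an epimorphism, which gives axiom (b). Finally let $Q=\coker F_M$. Then $\omega_{G_n}=Q/z^nQ$ by Lemma~\ref{LemDr}(b), and a power of $z$ kills $Q$ by Lemma~\ref{LemCoker}. Hence $\omega_G=Q$ and axiom (d) holds.
\end{proof}

\begin{Lemma}\label{LemToShtukas}
The limit $\ulM=\ulM_q(G)$ is an effective local shtuka with $\ulM/z^n\ulM=\ulM_q(G_n)$.
\end{Lemma}

\begin{proof}
Write $M_n=M_q(G_n)$. Applying $M_q$ to \eqref{EqLevels} gives exact sequences
\[
0\longrightarrow M_m\longrightarrow M_{n+m}\longrightarrow M_n\longrightarrow0.
\]
In particular all restriction maps are surjective. Multiplication by $z^n$ on $M_{n+m}$ is the restriction to $M_m$ followed by the injection in this sequence. Therefore $M_n=M_{n+m}/z^nM_{n+m}$.

Shrink $S$ so that $M_1$ is free of rank $r$, and lift a basis to $M$. The resulting maps $(R[z]/(z^n))^r\to M_n$ are surjective, because they are surjective modulo the nilpotent element $z$. Both sides are locally free of rank $nr$ over $R$ by Proposition~\ref{PropLevels}, so the maps are bijective. Thus $M$ is free of rank $r$ over $R\dbl z\dbr$, with $M/z^nM=M_n$. The same basis works over every affine open subset of $S$.

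The maps $\phi$ on the $M_n$ commute with $z$ and with restriction, so they define $F_M\colon\sigma_q^*M\to M$. Its cokernel $Q$ is finitely generated over $R\dbl z\dbr$. By Proposition~\ref{PropLevels} and Lemma~\ref{LemDr}(b) we have $Q/z^nQ=\omega_{G_n}$. For $N$ as in Lemma~\ref{LemBound} it follows that $z^NQ=z^{N+1}Q$, and so $z^NQ=0$ by Nakayama's lemma. Hence $F_M[\frac1z]$ is a surjection between free modules of the same finite rank, and therefore bijective.
\end{proof}

\begin{Theorem}[{Hartl and Singh \cite[Theorem~8.3]{HS}}]\label{ThmMain}
Let $S$ be any $\BF_q\dbl\zeta\dbr$-scheme on which $\zeta$ is locally nilpotent.
\begin{enumerate}
\item $\Dr_q$ is an anti-equivalence from effective local shtukas over $S$ to $z$-divisible local Anderson modules over $S$, with quasi-inverse $\ulM_q$.
\item $\Dr_q$ and $\ulM_q$ are exact and $\BF_q\dbl z\dbr$-linear, and they match \'etale with ind-\'etale objects.
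\end{enumerate}
For an effective local shtuka $\ulM$ and $G=\Dr_q(\ulM)$ the following hold.
\begin{enumerate}
\setcounter{enumi}{2}
\item $F_M$ is topologically nilpotent exactly when $G$ is a formal $\BF_q\dbl z\dbr$-module.
\item The height of $G$ is the rank of $\ulM$, and $G$ and $\ulM$ have the same dimension.
\item There is a canonical isomorphism $\omega_G\cong\coker F_M$ of $\CO_S\dbl z\dbr$-modules.
\item If $\ulM$ is bounded by $(d,0,\ldots,0)$, then $G$ has constant dimension $d$ and $(z-\zeta)^d$ kills $\omega_G$ on all of $S$. These two properties do not imply that $\ulM$ is bounded by $(d,0,\ldots,0)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) By Lemmas~\ref{LemToGroups} and~\ref{LemToShtukas}, the two functors land in the stated categories and match $\ulM/z^n\ulM$ with $G_n$. The maps
\[
\ulM/z^n\ulM\longrightarrow\ulM_q\bigl(\Dr_q(\ulM/z^n\ulM)\bigr)\qquad\text{and}\qquad G_n\longrightarrow\Dr_q\bigl(\ulM_q(G_n)\bigr)
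\]
are isomorphisms by Lemma~\ref{LemDr}(c) and Proposition~\ref{PropLevels}. Being natural, they are compatible with $z$, with varying $n$ and with gluing over $S$. Their limits are natural isomorphisms $\ulM\cong\ulM_q(\Dr_q(\ulM))$ and $G\cong\Dr_q(\ulM_q(G))$.

\smallskip\noindent
(d) and (e) follow from Lemmas~\ref{LemToGroups}, \ref{LemDr}(a) and~\ref{LemCoker}.

\smallskip\noindent
(b) Linearity holds by construction. As $F_M$ is injective, (e) shows that $\ulM$ is \'etale if and only if $\omega_G=0$.

A short exact sequence of effective local shtukas splits locally as a sequence of modules, so it stays exact modulo $z^n$. Now apply Lemma~\ref{LemDr}(d) and pass to the direct limit.

Conversely, let $0\to G'\to G\to G''\to0$ be exact. Since $z^n$ is an epimorphism of $G'$, the snake lemma shows that $0\to G'_n\to G_n\to G''_n\to0$ is exact. By Propositions~\ref{PropV} and~\ref{PropAdditive}(b), the direct summand $M_q$ of $M_p$ keeps this sequence exact. The inverse limit is exact because the transition maps are surjective.

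\smallskip\noindent
(c) is Corollary~\ref{CorFormal} below.

\smallskip\noindent
(f) By Cramer's rule $\det F_M$ kills $Q=\coker F_M$, and so does $(z-\zeta)^d$. Let $k$ be the residue field at a point of $S$, so that $\zeta=0$ in $k$. Since a power of $z$ kills $Q$, we have $Q\otimes_Rk=Q\otimes_{R\dbl z\dbr}k\dbl z\dbr$. This is the cokernel of a square matrix over $k\dbl z\dbr$ whose determinant has valuation $d$. By the theory of elementary divisors it has dimension $d$. The last assertion is shown by the next example.
\end{proof}

\begin{Example}[{\cite[Example~8.4]{HS}}]
Let $R=\BF_q[\varepsilon]/(\varepsilon^2)$ and $\zeta=0$. On $M=R\dbl z\dbr^2$ take $F_M=\mathrm{diag}(z,z-\varepsilon)$. Its cokernel is free of rank $2$ over $R$ and is killed by $z^2=(z-\varepsilon)(z+\varepsilon)$. However, $\det F_M=z^2-\varepsilon z$ is not divisible by $z^2$, so $\ulM$ is not bounded by $(2,0)$.
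\end{Example}

\section{Relation to formal Lie groups}\label{SectFormal}

Let $\Nil(T)$ denote the nilradical of a ring $T$. A \emph{formal Lie group} over $S$ is a sheaf of groups which, locally on $S$ and as a pointed sheaf, is the formal spectrum of a power series ring $R\dbl X_1,\ldots,X_d\dbr$. That is, it is given on $R$-algebras by $T\mapsto\Nil(T)^d$; see \cite[Chapter~II, \S\,1.1]{Messing}. As in \cite[Definition~1.1]{HS}, a \emph{formal $\BF_q\dbl z\dbr$-module} is a formal Lie group with an action of $\BF_q\dbl z\dbr$.

Let $\ulM$ be an effective local shtuka with $M$ free over $R\dbl z\dbr$. Put $G=\Dr_q(\ulM)$ and $Q=\coker F_M$. In terms of \eqref{EqPoints}, let $\widehat G(T)\subset G(T)$ consist of those $h$ which take values in $\Nil(T)$. We compute $\widehat G$ by successive approximation, a standard device for Frobenius-linear equations, used for instance in the theory of displays \cite{Zink}.

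\begin{Proposition}\label{PropFormal}
There is an isomorphism of groups $\widehat G(T)\cong\Hom_R(Q,\Nil(T))$ which is functorial in the $R$-algebra $T$. In particular, $\widehat G$ is a formal Lie group.
\end{Proposition}

\begin{proof}
By Lemma~\ref{LemCoker}, $F_M$ is injective with $R$-projective cokernel. So there is an $R$-linear map $v\colon M\to\sigma_q^*M$ with $v\circ F_M=\id$. Choose $N$ with $z^NQ=0$. Then $z^{n+N}M\subset F_M(z^n\sigma_q^*M)$, and hence
\begin{equation}\label{EqCont}
v(z^{n+N}M)\;\subset\;z^n\sigma_q^*M\qquad\text{for all }n.
\end{equation}

Let $C(T)$ be the group of $R$-linear maps $h\colon M\to\Nil(T)$ which vanish on $z^nM$ for some $n$. For such an $h$ we define the $R$-linear map
\[
h^{(q)}\colon\;\sigma_q^*M\longrightarrow\sigma_q^*(M/z^nM)\longrightarrow\Nil(T),\qquad\sigma_q^*m\longmapsto h(m)^q.
\]
It does not depend on $n$ and is additive in $h$. By \eqref{EqPoints}, $h$ lies in $\widehat G(T)$ if and only if $h\circ F_M=h^{(q)}$.

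By \eqref{EqCont}, the rule $\Phi(h):=h^{(q)}\circ v$ defines an endomorphism of $C(T)$. Since $M/z^nM$ is finitely generated, the values of $h$ lie in a nilpotent ideal $\mathfrak a\subset T$. Those of $\Phi^k(h)$ then lie in $\mathfrak a^{q^k}$, so $\Phi^k(h)=0$ for large $k$. Therefore $\id-\Phi$ is an automorphism of $C(T)$, with inverse $\sum_{k\ge0}\Phi^k$. Moreover
\[
\bigl(h-\Phi(h)\bigr)\circ F_M\;=\;h\circ F_M-h^{(q)}.
\]
So $\id-\Phi$ maps $\widehat G(T)$ isomorphically onto $\{\ell\in C(T)\colon\ell\circ F_M=0\}=\Hom_R(Q,\Nil(T))$. The last assertion follows because $Q$ is finite locally free.
\end{proof}

\begin{Corollary}\label{CorFormal}
For any effective local shtuka $\ulM$ over $S$, the sheaf $G=\Dr_q(\ulM)$ is a formal $\BF_q\dbl z\dbr$-module exactly when $F_M$ is topologically nilpotent.
\end{Corollary}

\begin{proof}
We may work locally. Suppose that $\phi^k(M)\subset zM$. Then $\phi^{kn}(M)\subset z^nM$, and every $h\in G_n(T)$ satisfies $h(m)^{q^{kn}}=h(\phi^{kn}(m))=0$. So $G=\widehat G$, which is a formal Lie group by Proposition~\ref{PropFormal}.

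Conversely, let $G$ be a formal Lie group. Then $G(T)=0$ for every reduced $R$-algebra $T$. Consider the tautological point $M\to M/zM\subset A$ of $G$ with values in $A:=A(\ulM/z\ulM)$, where the inclusion comes from Lemma~\ref{LemDr}(a). This point becomes zero over $A/\Nil(A)$, so every element of $M/zM$ is nilpotent in $A$. On $M/zM$ the map $\phi^k$ is the $q^k$-th power map of $A$. As $M/zM$ is finitely generated, $\phi^k$ vanishes on it for large $k$. This means that $\phi^k(M)\subset zM$.
\end{proof}

\end{document}
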